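\documentclass{article}

\usepackage{proof,amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\SL}{\mathop{/}}
\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\CC}{\boldsymbol{!}\mathbf{L}^{\!*}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\down}{{\downarrow}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\NQL}{\mathrm{NQL}}
\newcommand{\LOGCFL}{\mathrm{LOGCFL}}
\newcommand{\ABS}{(\mathrm{abs})}
\newcommand{\HEAD}{(\mathrm{head})}
\newcommand{\GAP}{(\mathrm{gap})}
\newcommand{\PROM}{(\mathrm{prom})}
\newcommand{\END}{\mathrm{end}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
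\newtheorem{remark}{Remark}

\begin{document}

\title{NP-Completeness and Polynomial Parsing for\\
Lambek Grammars with a Relevant Modality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanovich, Kuznetsov, and Scedrov proved that the Lambek calculus with a
relevant modality is undecidable, but belongs to NP when the modality is
applied only to variables. They asked what grammars of this restricted kind
generate, and whether the restricted calculus with one division is
polynomial. We show that one such grammar, with one division, generates an
NP-complete language. Up to quasilinear padding, these grammars generate
exactly the languages recognizable in nondeterministic quasilinear time.
The hardness comes from the modality in numerators. If it never occurs as a
numerator, as in the usual treatment of medial and parasitic extraction,
then the generated language is in LOGCFL and can be parsed in polynomial
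time. This holds even if the modality is applied to arbitrary formulae of
Horn depth~1, and it fails at depth~2.
\end{abstract}

\section{Lambek Grammars with a Relevant Modality}\label{S:main}

We work with the calculus $\CC$ of Kanovich, Kuznetsov, and
Scedrov~\cite{KKS}, a fragment of a system of Morrill and
Valent\'{\i}n~\cite{MorVal}. Its formulae, or {\em types,} are built from
variables by the divisions $B \SL A$ and $A \BS B$ and the modality ${!}A$.
In both divisions we call $B$ the {\em numerator} and $A$ the
{\em denominator.} The antecedent of a sequent is a finite, possibly empty,
sequence of types. The axioms are $A \to A$, and the rules are these:
$$
\infer[(\SL\to)]{\Delta_1, B \SL A, \Gamma, \Delta_2 \to C}{\Gamma \to A & \Delta_1, B, \Delta_2 \to C}
\qquad
\infer[(\to\SL)]{\Gamma \to B \SL A}{\Gamma, A \to B}
$$
$$
\infer[(\BS\to)]{\Delta_1, \Gamma, A \BS B, \Delta_2 \to C}{\Gamma \to A & \Delta_1, B, \Delta_2 \to C}
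\qquad
\infer[(\to\BS)]{\Gamma \to A \BS B}{A, \Gamma \to B}
$$
$$
\infer[({!}\to)]{\Delta_1, {!}A, \Delta_2 \to C}{\Delta_1, A, \Delta_2 \to C}
\qquad
\infer[(\to{!})]{{!}A_1, \dots, {!}A_n \to {!}B}{{!}A_1, \dots, {!}A_n \to B}
$$
$$
\infer=[(\mathrm{perm})]{\Delta_1, \Gamma, {!}A, \Delta_2 \to C}{\Delta_1, {!}A, \Gamma, \Delta_2 \to C}
\qquad
\infer[(\mathrm{contr})]{\Delta_1, {!}A, \Delta_2 \to C}{\Delta_1, {!}A, {!}A, \Delta_2 \to C}
$$
The permutation rule works in both directions. There is no weakening and no
cut. As usual, the axioms may be restricted to variables. By $\LL$ we denote
Lambek's original calculus~\cite{Lambek}, which has a product and no
modality, requires nonempty antecedents, and admits cut.

A {\em grammar} $G = \langle \Sigma, \triangleright, H \rangle$ consists of an
alphabet, a finite relation between letters and types, and a goal type. Its
language $\Lang(G)$ consists of the nonempty words $a_1 \dots a_n$ such that
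$A_1, \dots, A_n \to H$ is derivable for some types $A_i$ with
$a_i \triangleright A_i$.

The {\em Horn depth} of a ${!}$-free formula is given by $d(p) = 0$ and
$d(B \SL A) = d(A \BS B) = \max\{d(B), d(A)+1\}$. A {\em Horn formula} is a
${!}$-free formula of depth at most~1. We consider two restrictions on the
types of a grammar, including its goal type. The grammar is
\begin{itemize}
\item {\em atomic,} if ${!}$ is applied only to variables;
\item a {\em gap grammar,} if no numerator has the form ${!}A$.
\end{itemize}
In a {\em Horn gap grammar,} moreover, ${!}$ is applied only to Horn formulae.

Derivability in $\CC$ is undecidable, but it is in NP if ${!}$ is applied
only to variables~\cite{KKS}. Dudakov, Karlov, Kuznetsov, and
Fofanova~\cite{DKKF} extended the NP bound to Horn formulae. Two further
questions were posed in~\cite{KKS}. Is the fragment with one division and
${!}$ on variables decidable in polynomial time, as it is without
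${!}$~\cite{Savateev}? Where do atomic grammars, which extend the
context-free Lambek grammars~\cite{Pentus93}, lie in the Chomsky hierarchy?
Our first two theorems address these questions. We write $\NQL$ for
$\bigcup_k \mathrm{NTIME}(n \log^k n)$, on multitape Turing machines.

\begin{theorem}\label{Th:NP}
Some atomic grammar that does not use $\BS$ and assigns one type to each
letter generates an $\NP$-complete language. Hence derivability in $\CC$ is
$\NP$-complete for sequents with one division and ${!}$ applied only to
variables.
\end{theorem}

\begin{theorem}\label{Th:power}
{\rm (a)} The language of every atomic grammar is context-sensitive and
belongs to $\NQL$.

{\rm (b)} For every nondeterministic multitape Turing machine $M$ with input
alphabet $\Sigma$ there are a constant $c$ and an atomic grammar $G$ without
$\BS$ such that $\Lang(G) \subseteq \Sigma^+ \#^*$ and, for all
$w \in \Sigma^+$:
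\begin{itemize}
\item if $w\#^N \in \Lang(G)$ for some $N$, then $M$ accepts $w$;
\item if $M$ accepts $w$ within $t \ge \max\{|w|,2\}$ steps, then
$w\#^N \in \Lang(G)$ for all $N \ge c\, t \log^3 t$.
\end{itemize}
\end{theorem}

So restricting ${!}$ to variables does not make parsing feasible unless
$\mathrm{P} = \NP$. The third theorem gives a restriction that does. Recall
that $\LOGCFL \subseteq \mathrm{P}$ is the class of languages reducible in
logarithmic space to context-free languages.

\begin{theorem}\label{Th:gap}
The language of every Horn gap grammar belongs to $\LOGCFL$. In particular,
it is decidable in polynomial time.
\end{theorem}

This gives the following classification of the hardest languages generated
by a fixed grammar.
\begin{center}
\begin{tabular}{l|c|c}
${!}$ applied to formulae of & gap grammars & all grammars \\ \hline
Horn depth $0$ & $\LOGCFL$-complete & $\NP$-complete \\
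Horn depth $\le 1$ & $\LOGCFL$-complete & $\NP$-complete \\
Horn depth $\le 2$ & undecidable & undecidable
\end{tabular}
\end{center}
The NP upper bounds are those of~\cite{KKS,DKKF}. The $\LOGCFL$ bound is
attained because all context-free languages without the empty word are
generated without ${!}$~\cite{BGS}. The last row follows
from~\cite[Theorems~3 and~5]{KKS}. By these theorems, every recursively
enumerable language without the empty word is a finite union of languages of
gap grammars with $a \triangleright a$ and
$H = (\dots(s \SL {!}B_1) \dots) \SL {!}B_k$, where $d(B_i) \le 2$. If the
union is undecidable, so is one of its members.

\begin{remark}
A permutation modality was proposed for extraction by Barry et
al.~\cite{BHLM}. Emms~\cite{Emms} showed that such extensions generate
non-context-free languages, and D\"orre~\cite{Dorre} proved NP-completeness
for a related system with the grammar as part of the input. Sadrzadeh and
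Stra{\ss}burger~\cite{SadStr} developed the proof theory of a calculus with
${!}$ on atoms. Fixed NP-complete languages were obtained by
Pshenitsyn~\cite{Pshen} for first-order linear logic and, recently, by
Moot~\cite{Moot} for several type-logical formalisms. Moot's modal
construction applies the modality to compound formulae containing products,
so it gives neither Theorem~\ref{Th:NP} nor Theorem~\ref{Th:power}. He asks
for restrictions that put fixed recognition into P or $\LOGCFL$.
Theorem~\ref{Th:gap} provides one that keeps unbounded extraction and
contraction. The polynomial algorithms of~\cite{Pentus10,KKMS} concern
calculi with neither permutation nor contraction.
\end{remark}

\section{Linguistic Examples and Motivations}

The two columns of the table correspond to two uses of the modality. Let
$n$, $np$, and $s$ be the types of nouns, noun phrases, and sentences.

\begin{example}\strut
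\begin{center}
{\sl ``the report that Ann filed without checking''}
\end{center}
In~\cite{KKS} the relative pronoun has type $(n \BS n) \SL (s \SL {!}np)$.
The hypothesis ${!}np$ is copied and moved into the two object positions.
Here ${!}np$ is a denominator, so Theorem~\ref{Th:gap} covers this treatment
of medial and parasitic gaps. No bound on the number of pending gaps is
needed.
\end{example}

\begin{example}\strut
\begin{center}
{\sl ``Ann left. She returned.''} \qquad {\sl ``The editor left. She returned.''}
\end{center}
McPheat et al.~\cite{McPheat} treat anaphora by giving a name the type
${!}np$ and a pronoun the type ${!}np \BS np$. These types are allowed in a
gap grammar. To treat the second text in the same way, one would give the
article the type ${!}np \SL n$, whose numerator is modal. Their type
${!}(np \BS s) \SL np$ for a transitive verb under ellipsis is also of this
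kind.
\end{example}

\begin{remark}
A gap is introduced at a definite point of a derivation, and we shall see
that it suffices to count the pending gaps. A phrase that reduces to ${!}np$
behaves differently. It may be reduced at many different moments, and it
then leaves its place, so that its neighbours become adjacent. The next
section turns the order of such reductions into a memory.
\end{remark}

\section{Cancellation Automata}

A {\em cancellation automaton} has pairwise disjoint finite sets $Q$ of
states, $\Sigma$ of input letters, $X$ of {\em left symbols,} and $Y$ of
{\em right symbols.} It has an initial state $q_0$ and a final state $s$. A
configuration is a pair $(v,q)$, where $q \in Q$ and
$v \in \Sigma^* (X \cup Y)^*$ is the unread input followed by the
{\em memory.} There are finitely many instructions, of two forms:
\begin{align*}
&\text{writing, } \langle q, a, \gamma, q' \rangle: && (av, q) \mapsto (v\gamma, q')
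 && (a \in \Sigma,\ \gamma \in (X \cup Y)^*);\\
&\text{cancelling, } \langle q, x, y, q' \rangle: && (v\,xy\,v', q) \mapsto (vv', q')
 && (x \in X,\ y \in Y).
\end{align*}
In every instruction $q \ne s$. Thus the automaton writes only at the end of
its memory, but cancels anywhere in it. A configuration is {\em successful}
if $(\varepsilon, s)$ is reachable from it, and $w \in \Sigma^+$ is
{\em accepted} if $(w, q_0)$ is successful.

\begin{lemma}\label{Lm:shuffle}
There is a cancellation automaton without writing instructions, in which
each left symbol occurs in exactly one instruction, such that the set of
words $v \in (X \cup Y)^+$ with $(v,q_0)$ successful is $\NP$-hard.
\end{lemma}

\begin{proof}
Let $Q = \{e, a, b, c, s\}$, $q_0 = e$, and $Y = \{r\}$. Take the instruction
$\langle q, x_{qq'}, r, q' \rangle$ for each
$qq' \in \{ea, eb, ec, ae, be, ce, es\}$. For a nonempty word
$u = z_1 \dots z_k$ over $\{a,b,c\}$ put
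$$
S(u) = x_{ez_k} \dots x_{ez_1}\, r^k, \qquad R(u) = x_{z_k e} \dots x_{z_1 e}\, r^k .
$$
Let $v = S(w)\, R(u_1) \dots R(u_l)\, x_{es}\, r$. Each of these factors can
only be cancelled on its own, from the inside out. The pair $x_{es}r$ must
be cancelled last. Before that, the automaton alternately takes the next
letter of $w$ into its state and matches it with the next letter of some
$u_i$. So $(v,e)$ is successful if{f} $w$ is an interleaving of
$u_1, \dots, u_l$.

The latter problem is NP-hard by the following reduction, due to Warmuth and
Haussler~\cite{WH}. An instance of 3-{\sc Partition}~\cite{GJ} consists of
numbers $n_1, \dots, n_{3k}$, written in unary, with sum $kT$. It asks for a
partition into triples of sum $T$. Take $u_i = a b^{n_i} c$ and
$w = (a^3 b^T c^3)^k$. A partition clearly gives an interleaving.
Conversely, in an interleaving the first factor $a^3 b^T c^3$ begins three of
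the words and ends three of them. These must be the same three, so their
numbers add up to $T$. Remove them and repeat.
\end{proof}

\begin{theorem}\label{Th:automata}
For every machine $M$, the properties of $\Lang(G)$ listed in
Theorem~\ref{Th:power}(b) hold for the language accepted by some
cancellation automaton.
\end{theorem}

\begin{proof}
We use an intermediate device. A {\em bag machine} is a nondeterministic
machine with one work tape, which reads its input once, from right to left.
It also has a {\em bag,} that is, a multiset of words, initially empty. The
instruction {\em put} changes the tape contents $u\$v$ to $u$ and adds $v$ to
the bag. The instruction {\em get} removes an arbitrary word $v$ from the bag
and changes the tape contents $u$ to $u\$v$. The machine accepts only after
it has exhausted the input and emptied the bag.

\smallskip
{\bf Step 1: from $M$ to a bag machine.}
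Replace each tape of $M$ by two stacks. We may assume that $M$ first moves
its input to a stack, and that it empties all stacks before accepting. A
computation of length $t \ge |w|$ becomes one with $O(t)$ stack operations.

The bag machine keeps the heights of the stacks on its tape, in binary. Its
bag contains exactly one record $(i,h,\theta)$ for each occupied cell, where
$\theta$ is the symbol at height $h$ in stack $i$. To push, it increments the
height and puts a new record. To pop, it gets a record, rejects unless $i$
and $h$ are the required ones, and decrements the height. This machine
accepts the same words as $M$. It simulates the given computation in
$O(t \log^2 t)$ steps, using $O(\log t)$ tape cells.

\smallskip
{\bf Step 2: from the bag machine to an automaton.}
We store a word $\theta_1 \dots \theta_k$ in the memory as a {\em block}
$$
x_{\END}\; x^k\; x_\kappa\, y_\kappa\; \theta_1 \dots \theta_k\; y_{\END},
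$$
where $\kappa \in \{\mathrm{tape}, \mathrm{bag}\}$ is the kind of the block.
The symbols named $x$ are left symbols, and the others are right symbols.
The pairs that may be cancelled are $x_\kappa y_\kappa$ ({\em opening}),
$x\theta$ ({\em reading} $\theta$), and $x_{\END}y_{\END}$ ({\em closing}).
The automaton writes a block at the rate of one symbol per input letter
$\#$, guessing the number of symbols $x$. It finishes one block before it
begins the next.

Every block begins with a left symbol, so no cancellable pair lies across
two blocks. An unopened block has no cancellable pair except
$x_\kappa y_\kappa$. An opened block yields $\theta_1, \theta_2, \dots$ in
this order. It can be closed exactly when all these symbols have been read
and the guess was right. Hence a successful run contains no wrong guess. Our
automaton keeps at most one block open at a time. Opening therefore selects
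an arbitrary block of the required kind, and the subsequent reading and
closing necessarily act on that block.

On the input $a_1 \dots a_n \#^N$, the automaton first writes
$$
x'_{\END}\, x'_{a_1} \dots x'_{a_n}\, (y')^n\, y'_{\END},
$$
using fresh symbols and guessing the exponent. Cancelling a pair $x'_a y'$
then delivers the next input letter from the right, and cancelling
$x'_{\END} y'_{\END}$ signals the end. Again, a wrong guess prevents success.
The automaton then writes a tape block for the initial tape.

Between simulated steps, the rest of the memory consists of one bag block
for each word in the bag and one tape block, in which the head position is
marked. To simulate a step, the automaton opens the tape block and copies it
to a new tape block, making the local change with a bounded delay. For
{\em put,} it finishes the new tape block at $\$$ and copies the remainder to
a new bag block. For {\em get,} it closes the old tape block, opens a bag
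block, and goes on copying from there. The new tape block is begun only
after the old one has been opened, and no block is opened while a bag block
is being written. So an unfinished block is never opened.

When the bag machine accepts, the automaton skips the remaining letters $\#$
without writing, removes the tape block, and enters $s$. Every successful run
thus follows an accepting computation of the bag machine. Conversely, a
computation with $T$ steps and $\ell$ cells can be followed whenever $N$ is
at least a suitable constant times $n + T\ell$. By Step~1, this quantity is
$O(t \log^3 t)$.
\end{proof}

\section{The Power of Atomic Grammars}

Fix a cancellation automaton and regard the elements of $Q \cup Y$ as
variables. We attach a finite set of types $\tau(z)$ to each
$z \in \Sigma \cup X \cup Y$.
\begin{itemize}
\item For $y \in Y$, let $\tau(y) = \{y\}$.
\item For $x \in X$, the set $\tau(x)$ consists of the types
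$({!}q' \SL y) \SL q$ for all instructions $\langle q,x,y,q' \rangle$.
\item For $a \in \Sigma$, the set $\tau(a)$ consists of the types
$(s \SL D) \SL q$ with
$$
D = ((\dots(s \SL C_k) \dots) \SL C_1) \SL {!}q',
$$
for all instructions $\langle q, a, z_1 \dots z_k, q' \rangle$ and all
$C_i \in \tau(z_i)$.
\end{itemize}

\begin{theorem}\label{Th:embed}
A configuration $(v_1 \dots v_n, q)$ is successful if and only if
$A_1, \dots, A_n \to s \SL {!}q$ is derivable in $\CC$ for some
$A_i \in \tau(v_i)$.
\end{theorem}

\begin{proof}
\fbox{$\Rightarrow$}
We derive $A_1, \dots, A_n, {!}q \to s$ by induction on the run, and then
apply $(\to\SL)$. The final configuration corresponds to ${!}s \to s$. For a
cancelling step, the induction hypothesis and permutation give
$\Delta_1, {!}q', \Delta_2 \to s$, and we continue as follows:
$$
\infer[(\mathrm{perm})]{\Delta_1, ({!}q' \SL y) \SL q, y, \Delta_2, {!}q \to s}
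{\infer[(\SL\to)]{\Delta_1, ({!}q' \SL y) \SL q, {!}q, y, \Delta_2 \to s}
{{!}q \to q & \infer[(\SL\to)]{\Delta_1, {!}q' \SL y, y, \Delta_2 \to s}
{y \to y & \Delta_1, {!}q', \Delta_2 \to s}}}
$$
For a writing step they give $\Delta, {!}q', C_1, \dots, C_k \to s$, whence
$\Delta \to D$ by $(\to\SL)$. Two applications of $(\SL\to)$ yield
$(s \SL D) \SL q, {!}q, \Delta \to s$, and we move ${!}q$ to the end.

\fbox{$\Leftarrow$}
We read the run off a model, a method used by Lafont~\cite{Lafont}. Consider
the monoid $W = (\Sigma \cup X \cup Y)^* \times \NN^Q$. Identify symbols and
states with its generators, so that states commute with everything. Let
$\le$ be the least preorder compatible with multiplication such that
$$
xyq \le q' \ \text{ for each instruction } \langle q,x,y,q' \rangle,
\qquad q \le qq \ \text{ for each } q \in Q .
$$
A {\em move} either passes from $u$ to some $u' \ge u$, or passes from $avq$
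to $v\gamma q'$, where $v \in W$ and $\langle q,a,\gamma,q' \rangle$ is an
instruction. Let $S$ be the set of elements from which $s$ can be reached by
moves. Write $\down u$ for $\{u' : u' \le u\}$, and define
$$
\sem{s} = S, \qquad \sem{p} = \down p \ \ (p \ne s), \qquad
\sem{{!}q} = \down q, \qquad \sem{B \SL A} = \{u : u\sem{A} \subseteq \sem{B}\}.
$$
All these sets are downward closed. Call $B_1, \dots, B_k \to C$ {\em true}
if $\sem{B_1} \cdots \sem{B_k} \subseteq \sem{C}$.

Axioms are true, and the division rules preserve truth by the definition of
$\sem{B \SL A}$. So does $({!}\to)$, since $\sem{{!}q} \subseteq \sem{q}$. As
$\sem{C}$ is downward closed, a factor $\down q$ on the left may be replaced
by $\{q\}$ without affecting truth. Hence permutation preserves truth because
$q$ is central, and contraction does because $q \le qq$. The rule $(\to{!})$
is never used, since all occurrences of ${!}$ in our sequent are negative.
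The sequent is therefore true.

Next, $z \in \sem{A}$ whenever $A \in \tau(z)$. This is clear for $z \in Y$.
In the other two cases recall that $q \ne s$, so $\sem{q} = \down q$. If
$u \le q$ and $u' \le y$, then $xuu' \le xyq \le q'$. This proves the claim
for $z = x \in X$. Now let $z = a \in \Sigma$, $u \le q$, and
$u' \in \sem{D}$. Since $z_i \in \sem{C_i}$, we have
$u'q'z_1 \dots z_k \in S$. This element is reached by one move from $au'q$,
and $auu' \le au'q$. Thus $auu' \in S$, as required.

It follows that $v_1 \dots v_n q \in S$. Split the moves leading to $s$ into
single writing, cancelling, and copying steps, the last being uses of
$q \le qq$. Writing and cancelling preserve the number of states in an
element, and copying increases it. This number is $1$ at both ends. So there
is no copying, and the steps form a run of the automaton.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:NP}]
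Take the automaton of Lemma~\ref{Lm:shuffle}. Use $X \cup Y$ as the
alphabet, $\tau$ as the type assignment, and $s \SL {!}q_0$ as the goal. Each
letter has one type, and the language is NP-hard by
Theorem~\ref{Th:embed}. Since a word determines its sequent, derivability is
NP-hard too. Both problems are in NP by~\cite[Theorem~6]{KKS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:power}]
For (b), take the automaton of Theorem~\ref{Th:automata}, restrict $\tau$ to
its input letters, use the goal $s \SL {!}q_0$, and apply
Theorem~\ref{Th:embed}.

For (a), a word of length $n$ gives a sequent of size $O(n)$. We count rules
as in~\cite[Lemma~1]{KKS}. Contraction copies only formulae ${!}p$, so the
division rules and $(\to{!})$ are applied $O(n)$ times, and there are $O(n)$
axioms. An antecedent occurrence of ${!}p$, traced upwards, branches at
contractions and ends in antecedents of axioms. Hence $({!}\to)$ and
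$(\mathrm{contr})$ are also applied $O(n)$ times.

Represent an antecedent by the list of its formulae not of the form ${!}p$,
together with the number of copies of each ${!}p$. Permutations then
disappear. Guess the types of the letters, and guess the $O(n)$ rule
applications from the goal upwards, keeping the sequents that remain to be
proved. Each step increases their total size by at most a constant. So
linear space suffices, and the language is context-sensitive.

If the lists are stored as balanced trees, a step needs a bounded number of
splits, concatenations, and operations on counters. The search thus takes
time $O(n \log n)$ on a nondeterministic random access machine. By the
theorem of Gurevich and Shelah~\cite{GS}, nondeterministic time
$n \log^{O(1)} n$ defines the same class on such machines as on multitape
Turing machines.
\end{proof}

\begin{corollary}\label{Cor}
Let $P \subseteq \Sigma^+$.
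\begin{enumerate}
\item $P \in \NQL$ if{f} $P = \{w \in \Sigma^+ : w\#^{f(|w|)} \in \Lang(G)\}$
for an atomic grammar $G$ and a function $f(n) = c\,n\lceil \log(n+1) \rceil^k$.
With $f(n) = c\,n^k$, the same condition characterizes $\NP$.
\item $P$ is recursively enumerable if{f} it is obtained from the language of
an atomic grammar by erasing $\#$.
\item Emptiness is undecidable for atomic grammars.
\item Among languages without the empty word, those of atomic grammars
properly include the context-free ones. They are properly included in the
context-sensitive ones unless $\NP = \mathrm{PSPACE}$.
\end{enumerate}
All of this remains true for grammars without $\BS$.
\end{corollary}

\begin{proof}
Items 1--3 are immediate from Theorem~\ref{Th:power}. The first inclusion in
item~4 holds by~\cite{BGS} and is proper by item~2. For the second, some
context-sensitive language is PSPACE-complete.
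\end{proof}

\section{A Polynomial-Time Fragment}

In this section we prove Theorem~\ref{Th:gap}. The plan is to translate a
Horn gap grammar, for inputs of length $n$, into a grammar over $\LL$ with
polynomially many variables and with types of bounded size. The new
variables record the numbers of pending gaps. This idea goes back to
Gazdar's slash categories~\cite{Gazdar} and Rambow's multiset-valued
indices~\cite{Rambow}. Here it has to be combined with hypothetical
reasoning of arbitrary order, with contraction, and with compound gaps,
which can be inserted anywhere in a derivation and any number of times.

Fix a Horn gap grammar $G$, and let $\Bx$ be the finite set of formulae that
occur in it under ${!}$. We consider only subformulae of the types of $G$. A
formula is {\em plain} if it does not have the form ${!}B$. All numerators
are plain, so each plain formula has a {\em display} $[\Phi \mid p \mid \Psi]$,
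which lists its denominators around a variable. The display of $p$ is
$[\ \mid p \mid\ ]$. If $A$ has display $[\Phi \mid p \mid \Psi]$, then
$A \SL D$ and $D \BS A$ have displays $[\Phi \mid p \mid D, \Psi]$ and
$[\Phi, D \mid p \mid \Psi]$ respectively. We write $\Phi^\circ$ for the list
of plain members of $\Phi$. The vector $\beta(A) \in \NN^{\Bx}$ counts the
members ${!}B$ of $\Phi$ and $\Psi$.

To a sequent with succedent $D$ we attach the {\em judgement}
$\Gamma; \vm \vdash D$. Here $\Gamma$ lists the plain formulae of the
antecedent, and $\vm \in \NN^{\Bx}$ counts the others. Let $\ve_B$ be the unit
vector of $B$, and let $|\vm|$ be the sum of the components of $\vm$. With
order and maximum taken componentwise, put
$$
\vm_1 \oplus \dots \oplus \vm_k =
\{\vm : \max\nolimits_i \vm_i \le \vm \le \vm_1 + \dots + \vm_k\}.
$$
For $k = 0$ this set is $\{\mathbf{0}\}$. {\em Normal derivations} of
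judgements use four rules:
$$
\infer[\ABS]{\Gamma; \vm \vdash A}{\Phi^\circ, \Gamma, \Psi^\circ;\ \vm + \beta(A) \vdash p}
\qquad
\infer[\PROM]{\varepsilon; \vm \vdash {!}B}{\varepsilon; \vm \vdash B}
$$
$$
\infer[\HEAD]{\Gamma_1, \dots, \Gamma_l, A, \Gamma_{l+1}, \dots, \Gamma_k;\ \vm \vdash p}
{\Gamma_1; \vm_1 \vdash D_1 & \dots & \Gamma_k; \vm_k \vdash D_k}
$$
$$
\infer[\GAP]{\Gamma_1, \dots, \Gamma_k;\ \vm \vdash p}
{\Gamma_1; \vm_1 \vdash q_1 & \dots & \Gamma_k; \vm_k \vdash q_k}
$$
In $\ABS$, the formula $A$ has display $[\Phi \mid p \mid \Psi]$ and is not a
variable. In $\HEAD$, the {\em principal} formula $A$ has display
$[D_1, \dots, D_l \mid p \mid D_{l+1}, \dots, D_k]$, and
$\vm \in \vm_1 \oplus \dots \oplus \vm_k$. In $\GAP$, some $B \in \Bx$ has
display $[q_1, \dots, q_l \mid p \mid q_{l+1}, \dots, q_k]$, and
$\vm \in \vm_1 \oplus \dots \oplus \vm_k \oplus \ve_B$. The case $k = 0$ is
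allowed. These rules combine focusing~\cite{Andreoli} with the absorption of
contraction familiar from relevant logic~\cite{Kripke}.

\begin{lemma}\label{Lm:normal}
A sequent is derivable in $\CC$ if and only if its judgement has a normal
derivation.
\end{lemma}

\begin{proof}
\fbox{$\Leftarrow$}
Up to permutation, $\ABS$ is a series of right rules and $\PROM$ is
$(\to{!})$. For $\HEAD$, the left rules and the axiom $p \to p$ give the
conclusion with the vector $\vm_1 + \dots + \vm_k$. Contraction lowers it to
$\vm$, which has the same nonzero components. For $\GAP$, use $({!}\to)$ as
well.

\fbox{$\Rightarrow$}
We check that the judgements with normal derivations are closed under the
rules of $\CC$. The axiom $p \to p$ is an instance of $\HEAD$, the rule
$(\to{!})$ is $\PROM$, and permutation does not change the judgement.

{\bf Right rules.} The succedent of the premise is a numerator, hence plain.
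Either it is a variable, or the normal derivation of the premise ends with
$\ABS$. In both cases we have derived a judgement with a variable as its
succedent, from which the conclusion follows by $\ABS$.

{\bf Left rules.} Consider $(\SL\to)$; the other rule is symmetric. Since the
numerator $A$ is plain, the premises are $\Pi; \vn \vdash D$ and
$\Delta_1, A, \Delta_2; \vm \vdash C$. Follow this occurrence of $A$ up the
normal derivation, to the rule $\HEAD$ in which it is principal. The path
does not pass through $\PROM$, whose list is empty. Along the path, replace
$A$ by $A \SL D, \Pi$ and add $\vn$ to the vectors. At the top, add
$\Pi; \vn \vdash D$ as a new premise. The side conditions are preserved,
because $\vm \in \vm_1 \oplus \dots \oplus \vm_k$ implies that $\vm + \vn$
belongs both to $\vm_1 \oplus \dots \oplus \vm_k \oplus \vn$ and to the set
obtained by adding $\vn$ to any one $\vm_i$.

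{\bf The rule $({!}\to)$.} Follow the occurrence of $B \in \Bx$ in the same
way. Delete it along the path, add $\ve_B$ to the vectors, and turn the final
$\HEAD$ into $\GAP$.

{\bf Contraction.} Suppose $\vm(B) \ge 2$. We lower $\vm$ to $\vm - \ve_B$ by
induction on the normal derivation. For $\ABS$ and $\PROM$, apply the
induction hypothesis to the premise. For $\HEAD$ and $\GAP$, apply it to
those premises for which $\vm_i(B) = \vm(B)$. The maximum in the side
condition is then at most $\vm - \ve_B$. If no premise was changed, the sum is
as before. Otherwise a changed premise alone contributes $\vm(B) - 1$ to the
$B$-component of the sum.
\end{proof}

For a formula $D$, let $E_D$ be the set of vectors $\vm$ such that
$\varepsilon; \vm \vdash D$ is derivable.

\begin{lemma}\label{Lm:bounds}
{\rm (a)} If a sequent has at most $K$ occurrences of ${!}$, then every vector
$\vm$ in a normal derivation of its judgement satisfies $|\vm| \le K$.

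{\rm (b)} Membership of a vector in $E_D$ can be decided by comparing it with
finitely many fixed vectors.
\end{lemma}

\begin{proof}
(a) Add $|\vm|$ to the number of symbols ${!}$ in $\Gamma$ and $D$. This
quantity never increases from a conclusion $\Gamma; \vm \vdash D$ to a
premise.

(b) Fix the set of nonzero components. Among vectors with this support,
$E_D$ is downward closed, by contraction. By Dickson's lemma, its complement
has finitely many minimal elements.
\end{proof}

Now fix a word length $n$, and take $K = O(n)$ large enough for
Lemma~\ref{Lm:bounds}(a) to apply to all words of this length. Let
$V = \{\vm : |\vm| \le K\}$. A vector in $V$ takes $O(\log n)$ bits.

We first deal with $\GAP$. Define a context-free grammar $\Cx$ whose
nonterminals are the pairs $\langle p, \vm \rangle$ with $\vm \in V$. Each
nonterminal $X$ has a terminal copy $\overline{X}$ and a production
$X \Rightarrow \overline{X}$. Each instance of $\GAP$ with vectors in $V$ gives
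a production
$$
\langle p, \vm \rangle \Rightarrow \langle q_1, \vm_1 \rangle \dots \langle q_k, \vm_k \rangle .
$$
A normal derivation of $\varepsilon; \vm \vdash p$ uses only $\GAP$, with
vectors below $\vm$. Hence $\langle p, \vm \rangle$ generates the empty word
if{f} $\vm \in E_p$.

\begin{lemma}\label{Lm:greibach}
There is a context-free grammar $\Cx'$, whose nonterminals include those of
$\Cx$, with the following properties.
\begin{enumerate}
\item Each $\langle p, \vm \rangle$ generates the same nonempty words as in
$\Cx$.
\item Each production has the form $X \Rightarrow \overline{Z}\, Y_1 \dots Y_j$,
where $j$ is bounded independently of $n$.
\item Nonterminals take $O(\log n)$ bits, and productions can be recognized
in nondeterministic space $O(\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the left-corner construction~\cite{RL}. Write $X \leadsto_1 \alpha$ if
$\alpha$ is nonempty and is obtained from the right-hand side of a
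$\GAP$-production for $X$ by deleting some nonterminals that generate the
empty word. Write $X \leadsto \alpha$ if $\alpha = X$, or if
$X \leadsto_1 X_1 \leadsto_1 \dots \leadsto_1 X_i \leadsto_1 \alpha$ for some
$i \ge 0$ and nonterminals $X_1, \dots, X_i$. By Lemma~\ref{Lm:bounds}(b),
this relation can be recognized in nondeterministic space $O(\log n)$. The
productions $X \Rightarrow \overline{Z}$ for $X \leadsto Z$, and
$X \Rightarrow \alpha$ for $X \leadsto \alpha$ with $|\alpha| \ge 2$, generate
the same nonempty words as $\Cx$.

Add a nonterminal $(X,Y)$ for each pair of old ones. It will generate the
material that branches off a leftmost path from $X$ down to $Y$. With
$\alpha$ nonempty, take the productions
\begin{align*}
X &\Rightarrow \overline{Z} \quad \text{if } X \leadsto Z, &
X &\Rightarrow \overline{Z}\,(X,Y) \quad \text{if } Y \leadsto Z,\\
(X,Y) &\Rightarrow \alpha \quad \text{if } X \leadsto Y\alpha, &
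(X,Y) &\Rightarrow \alpha\,(X,Z) \quad \text{if } Z \leadsto Y\alpha .
\end{align*}
They traverse each leftmost path from the bottom up, so the generated words
are unchanged. Finally, in the second line expand the first symbol of
$\alpha$, in all possible ways, by the productions of the first line.
\end{proof}

Regard the nonterminals of $\Cx'$ as variables. By recursion on a plain
formula $A$ we define sets $A^+(\vm)$, for $\vm \in V$, and $A^-$. Their
members are ${!}$-free types. A display stands here for one fixed type having
that display. We put $({!}B)^+(\vm) = \varnothing$.
\begin{itemize}
\item Let $A$ have display $[\Phi \mid p \mid \Psi]$. Then $A^+(\vm)$ consists
of the types
$$
[\Phi' \mid \langle p, \vm + \beta(A) \rangle \mid \Psi'],
$$
where $\Phi'$ and $\Psi'$ come from $\Phi^\circ$ and $\Psi^\circ$ by replacing
each formula $D$ with a member of $D^-$. The set is empty if
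$\vm + \beta(A) \notin V$.
\item Let $A$ have display $[D_1, \dots, D_l \mid p \mid D_{l+1}, \dots, D_k]$.
Choose vectors $\vm, \vm_1, \dots, \vm_k$ in $V$ with
$\vm \in \vm_1 \oplus \dots \oplus \vm_k$, and a production
$X \Rightarrow \overline{\langle p, \vm \rangle}\, Y_1 \dots Y_j$ of $\Cx'$.
Replace each $D_i$ with a member of $D_i^+(\vm_i)$; if $\vm_i \in E_{D_i}$,
then $D_i$ may be deleted instead. Call the two resulting lists $\Phi'$ and
$\Psi'$. The set $A^-$ consists of all types
$$
[\Phi' \mid X \mid \Psi', Y_1, \dots, Y_j]
$$
obtained in this way.
\end{itemize}
For a list $\Gamma$, the set $\Gamma^-$ is defined member by member. By
Lemma~\ref{Lm:greibach}, all these types have at most $h$ occurrences of
variables, where $h$ depends only on~$G$.

\begin{lemma}\label{Lm:translation}
Let $\Gamma$ be nonempty and $\vm \in V$. If $\Gamma; \vm \vdash D$ has a
normal derivation with all vectors in $V$, then $\Gamma' \to D'$ is derivable
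in $\LL$ for some $\Gamma' \in \Gamma^-$ and $D' \in D^+(\vm)$. Conversely, if
such a sequent is derivable in $\LL$, then $\Gamma; \vm \vdash D$ is derivable.
\end{lemma}

\begin{proof}
\fbox{$\Rightarrow$}
We use induction on the normal derivation. The last rule is not $\PROM$,
because $\Gamma$ is nonempty. If it is $\ABS$, apply the induction hypothesis
and the right rules of $\LL$.

Otherwise $D$ is a variable $p$. Consider the maximal part of the derivation,
possibly empty, that starts at the root and consists of $\GAP$ rules.
Directly above it are conclusions $\Gamma_i; \vm_i \vdash p_i$ of $\HEAD$, for
$i = 1, \dots, r$. We have $\Gamma = \Gamma_1, \dots, \Gamma_r$, so $r \ge 1$.
In $\Cx$, and therefore in $\Cx'$,
$$
\langle p, \vm \rangle \Rightarrow^*
\overline{\langle p_1, \vm_1 \rangle} \dots \overline{\langle p_r, \vm_r \rangle}.
$$
Fix a derivation tree of this word in $\Cx'$. Let its $i$th terminal be
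introduced by the production
$X \Rightarrow \overline{\langle p_i, \vm_i \rangle}\, Y_1 \dots Y_j$. Translate
the principal formula of the $i$th $\HEAD$ rule using this production and the
vectors of that rule. Delete each denominator whose premise has an empty
list, and translate the other premises by the induction hypothesis. The left
rules of $\LL$ then give
$$
\Gamma_i', Y_1, \dots, Y_j \to X
$$
for some $\Gamma_i' \in \Gamma_i^-$. Cutting these sequents together along the
derivation tree gives
$\Gamma_1', \dots, \Gamma_r' \to \langle p, \vm \rangle$.

\fbox{$\Leftarrow$}
The sequent $\Gamma' \to D'$ is product-free, so it is derivable in $\CC$.
Lemma~\ref{Lm:normal}, with no modal formulae, gives it a normal derivation
that uses only $\ABS$ and $\HEAD$. By induction on such derivations we prove
two claims, for every list $\Gamma$ and every $\Gamma' \in \Gamma^-$.
\begin{enumerate}
\item[(i)] If $\Gamma' \vdash X$ is derivable for a nonterminal $X$, then
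$\Gamma = \Gamma_1, \dots, \Gamma_r$ for some derivable judgements
$\Gamma_i; \vm_i \vdash p_i$ such that $X$ generates
$\overline{\langle p_1, \vm_1 \rangle} \dots \overline{\langle p_r, \vm_r \rangle}$
in~$\Cx'$.
\item[(ii)] If $\Gamma' \vdash D'$ is derivable and $D' \in D^+(\vm)$, then
$\Gamma; \vm \vdash D$ is derivable.
\end{enumerate}
For each size of derivation we prove (i) first.

In (i) the last rule is $\HEAD$. Its principal formula
$[\Phi' \mid X \mid \Psi', Y_1, \dots, Y_j]$ belongs to $A^-$ for some $A$ in
$\Gamma$. Fix the vectors and the production
$X \Rightarrow \overline{\langle p, \vm \rangle}\, Y_1 \dots Y_j$ that witness
this. Claim (ii), applied to the premises for $\Phi'$ and $\Psi'$, gives
premises for the denominators of $A$ that were kept. A deleted denominator
$D_i$ has the premise $\varepsilon; \vm_i \vdash D_i$, since
$\vm_i \in E_{D_i}$. So $\HEAD$ yields $\Gamma_1; \vm \vdash p$, where
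$\Gamma_1$ is the initial segment of $\Gamma$ formed by $A$ and the lists of
these premises. The rest of $\Gamma$ is covered by claim (i) for the premises
with succedents $Y_1, \dots, Y_j$. The chosen production combines the
resulting words.

In (ii), let $D$ have display $[\Phi \mid p \mid \Psi]$. The given derivation
is, or contains, a derivation of
$\Phi', \Gamma', \Psi' \vdash \langle p, \vm + \beta(D) \rangle$. Apply (i) to
it. The word obtained is also generated from
$\langle p, \vm + \beta(D) \rangle$ in $\Cx$. Its derivation tree there is a
tree of $\GAP$ rules, which assembles the judgements supplied by (i) into
$\Phi^\circ, \Gamma, \Psi^\circ;\ \vm + \beta(D) \vdash p$. If $D$ is not a
variable, finish with $\ABS$.
\end{proof}

We need two published results.
\begin{itemize}
\item (Pentus~\cite{Pentus93}; see also the exposition in~\cite{Kanazawa}.)
Call a sequent {\em small} if it is derivable in $\LL$, has at most $2h$ types
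in its antecedent, and each of its types has at most $h$ occurrences of
variables. Every sequent derivable in $\LL$ whose types have at most $h$
occurrences of variables can be derived by cut alone from small sequents over
the same variables.
\item (Sudborough~\cite{Sudborough}.) A language is in $\LOGCFL$ if{f} it is
accepted in polynomial time by a nondeterministic machine with a logarithmic
work tape and an unbounded pushdown store.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{Th:gap}]
We describe such a machine. On an input of length $n$, every type with at
most $h$ occurrences of variables takes $O(\log n)$ bits. Up to renaming
there are finitely many small sequents, so they can be recognized in space
$O(\log n)$. Membership in $A^-$ and in $A^+(\vm)$ can be checked in
nondeterministic space $O(\log n)$. Indeed, $A$ is a fixed formula, so one
guesses a bounded number of vectors and productions and uses
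Lemmas~\ref{Lm:bounds}(b) and~\ref{Lm:greibach}.

The machine guesses $\vm \in V$ and $H' \in H^+(\vm)$, pushes $H'$, and sets a
vector counter to zero. It then repeatedly makes one of three moves.
\begin{itemize}
\item It pops a type $C$ and pushes the antecedent of a small sequent with
succedent $C$, leftmost type on top.
\item It pops a type $C$, reads the next letter $a$, and checks that
$C \in A^-$ for some plain $A$ with $a \triangleright A$.
\item It reads a letter $a$ with $a \triangleright {!}B$ and adds $\ve_B$ to
the counter.
\end{itemize}
It accepts if the input and the pushdown store are exhausted and the counter
equals $\vm$. To cover the case where no letter receives a plain type, it may
instead push nothing, use only the third move, and check that the final
counter belongs to $E_H$.

By Lemmas~\ref{Lm:normal}, \ref{Lm:bounds}(a), and~\ref{Lm:translation} and
by Pentus's theorem, the machine accepts exactly $\Lang(G)$. A derivation by
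cut from small sequents is a parse tree with at most $n$ leaves. Two
consecutive unary steps in it compose to a single small sequent, so the tree
can be taken to have $O(n)$ nodes. Each move takes polynomial time, and hence
so does an accepting computation.
\end{proof}

\begin{remark}\label{Rm:effective}
Dickson's lemma does not tell us how to find the fixed vectors in
Lemma~\ref{Lm:bounds}(b), but a polynomial-time algorithm can be obtained
from $G$ effectively. In a normal derivation of $\varepsilon; \vm \vdash D$,
the list and the succedent of each judgement have total size at most that of
$D$. For $\vm \in V$ there are thus polynomially many relevant judgements, and
$E_D \cap V$ can be computed by closing under the rules. One then writes out
the polynomial-size context-free grammar of small sequents and runs a tabular
parser, which also keeps track of the counter. The degree of the polynomial
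depends on $G$.
\end{remark}

\begin{remark}
The results apply to the modality that allows only permutation. The
derivations built in Theorem~\ref{Th:embed} use no contraction, so
Theorems~\ref{Th:NP} and~\ref{Th:power} remain true. For the polynomial time
bound in Theorem~\ref{Th:gap}, replace $\oplus$ by the sum, omit the
contraction case of Lemma~\ref{Lm:normal}, and compute $E_D \cap V$ as in
Remark~\ref{Rm:effective}.
\end{remark}

The growth of $V$ with $n$ cannot be avoided. Gap grammars generate languages
that are not semilinear, and hence not even multiple context-free.

\begin{example}
Take the atomic gap grammar with goal $s_0 \SL {!}q$ and
\begin{gather*}
a \triangleright (s_0 \SL s_0) \SL p, \qquad
b \triangleright (s_0 \SL (s_0 \SL {!}p)) \SL q, \qquad
c \triangleright (s_1 \SL (s_1 \SL {!}q)) \SL p,\\
d \triangleright s_0 \SL s_1, \qquad d \triangleright s_1 \SL s_0, \qquad
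z \triangleright s_0 .
\end{gather*}
In a normal derivation the principal formula is always the leftmost one, and
the denominators $p$ and $q$ can only be supplied by $\GAP$. So the
derivation attaches a vector to each suffix of the word, beginning with
$\mathbf{0}$ for the last letter $z$. Going leftwards, the letters $a$, $b$,
$c$, $d$ change the vector by $\ve_p$, $\ve_q - \ve_p$, $\ve_p - \ve_q$, and
$\mathbf{0}$ respectively, possibly with a further decrease by contraction.

The sum of the two components therefore never exceeds $|w|_a$. A factor
without $d$ that contains $b$ contains no $c$, so it has at most $|w|_a$
letters $b$. Hence $|w|_b \le |w|_a(|w|_d + 1)$ for every generated word $w$.
If the Parikh image were semilinear, then every period with zero $a$- and
$d$-components would have zero $b$-component, and we would get
$|w|_b = O(1 + |w|_a + |w|_d)$. But the word
$(b^n d\, c^n d)^n\, b^n a^n z$ is generated for each $n \ge 1$: its vector
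reaches $n\ve_q$ and then contracts to $\ve_q$. This word has $|w|_a = n$,
$|w|_d = 2n$, and $|w|_b = n(n+1)$.
\end{example}

\section{Future Work}

Corollary~\ref{Cor} identifies the languages of atomic grammars only up to
padding. We do not have an exact description. In particular, we do not know
whether every language in $\mathrm{NTIME}(n)$ without the empty word is
generated. An automaton that writes at a single place seems to need more
than linear work to duplicate a word. The question in~\cite{KKS} about
Montague-style semantics for these grammars is not addressed here.

Theorem~\ref{Th:gap} concerns the product-free calculus without brackets. For
the grammars of Morrill and Valent\'{\i}n one would like to add both
connectives. A product in a numerator has two components that must lie in
the scope of the same gaps, and our translation does not express this.

Finally, emptiness is undecidable for atomic grammars, and we do not know
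whether it is decidable for Horn gap grammars. The last example suggests
that this question belongs to the theory of vector addition systems with
branching and a stack.

\begin{thebibliography}{XX}

\bibitem{Andreoli} J.-M. Andreoli. Logic programming with focusing proofs in
linear logic. J. Logic Comput., Vol.~2, No.~3, 1992. P.~297--347.

\bibitem{BGS} Y. Bar-Hillel, C. Gaifman, E. Shamir. On categorial and
phrase-structure grammars. Bull. Res. Council Israel, Vol.~9F, 1960. P.~1--16.

\bibitem{BHLM} G. Barry, M. Hepple, N. Leslie, G. Morrill. Proof figures and
structural operators for categorial grammar. Proc. EACL '91, 1991.

\bibitem{Dorre} J. D\"orre. Parsing for semidirectional Lambek grammar is
NP-complete. Proc. ACL '96, 1996.

\bibitem{DKKF} S. M. Dudakov, B. N. Karlov, S. L. Kuznetsov, E. M. Fofanova.
Complexity of Lambek calculi with modalities and of total derivability in
grammars. Algebra i Logika, Vol.~60, No.~5, 2021. P.~471--496.

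\bibitem{Emms} M. Emms. Extraction covering extensions of Lambek calculus are
not CF. Proc. 9th Amsterdam Colloquium, 1993.

\bibitem{GJ} M. R. Garey, D. S. Johnson. Computers and intractability.
Freeman, 1979.

\bibitem{Gazdar} G. Gazdar. Unbounded dependencies and coordinate structure.
Linguistic Inquiry, Vol.~12, No.~2, 1981. P.~155--184.

\bibitem{GS} Y. Gurevich, S. Shelah. Nearly linear time. Logic at Botik '89
(LNCS vol.~363), Springer, 1989. P.~108--118.

\bibitem{Kanazawa} M. Kanazawa. On the recognizing power of the Lambek
calculus with brackets. arXiv:1709.07695, 2017.

\bibitem{KKMS} M. Kanovich, S. Kuznetsov, G. Morrill, A. Scedrov. A
polynomial-time algorithm for the Lambek calculus with brackets of bounded
order. Proc. FSCD '17 (LIPIcs vol.~84), 2017. Article~22.

\bibitem{KKS} M. Kanovich, S. Kuznetsov, A. Scedrov. Undecidability of the
Lambek calculus with a relevant modality. Proc. Formal Grammar '15/'16 (LNCS
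vol.~9804), Springer, 2016. P.~240--256. arXiv:1601.06303.

\bibitem{Kripke} S. Kripke. The problem of entailment (abstract). J. Symb.
Log., Vol.~24, 1959. P.~324.

\bibitem{Lafont} Y. Lafont. The undecidability of second order linear logic
without exponentials. J. Symb. Log., Vol.~61, No.~2, 1996. P.~541--548.

\bibitem{Lambek} J. Lambek. The mathematics of sentence structure. Amer.
Math. Monthly, Vol.~65, No.~3, 1958. P.~154--170.

\bibitem{McPheat} L. McPheat, G. Wijnholds, M. Sadrzadeh, A. Correia,
A. Toumi. Anaphora and ellipsis in Lambek calculus with a relevant modality:
syntax and semantics. arXiv:2110.10641, 2021.

\bibitem{Moot} R. Moot. Type-logical grammars and formal languages.
arXiv:2611.12618, 2026.

\bibitem{MorVal} G. Morrill, O. Valent\'{\i}n. Computational coverage of TLG:
Nonlinearity. Proc. NLCS '15 (EPiC Series, vol.~32), 2015. P.~51--63.

\bibitem{Pentus93} M. Pentus. Lambek grammars are context free. Proc.
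LICS '93, IEEE, 1993. P.~429--433.

\bibitem{Pentus10} M. Pentus. A polynomial-time algorithm for Lambek grammars
of bounded order. Linguistic Analysis, Vol.~36, 2010. P.~441--471.

\bibitem{Pshen} T. Pshenitsyn. First-order intuitionistic linear logic and
hypergraph languages. Proc. ICALP '25, 2025.

\bibitem{Rambow} O. Rambow. Multiset-valued linear index grammars: imposing
dominance constraints on derivations. Proc. ACL '94, 1994. P.~263--270.

\bibitem{RL} D. J. Rosenkrantz, P. M. Lewis II. Deterministic left corner
parsing. Proc. 11th Symposium on Switching and Automata Theory, IEEE, 1970.
P.~139--152.

\bibitem{SadStr} M. Sadrzadeh, L. Stra{\ss}burger. Lambek calculus with
banged atoms for parasitic gaps. Proc. WoLLIC '24, Springer, 2024.

\bibitem{Savateev} Yu. Savateev. Lambek grammars with one division are
decidable in polynomial time. Proc. CSR '08 (LNCS vol.~5010), Springer, 2008.
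P.~273--282.

\bibitem{Sudborough} I. H. Sudborough. On the tape complexity of
deterministic context-free languages. J. ACM, Vol.~25, No.~3, 1978.
P.~405--414.

\bibitem{WH} M. K. Warmuth, D. Haussler. On the complexity of iterated
shuffle. J. Comput. Syst. Sci., Vol.~28, No.~3, 1984. P.~345--358.

\end{thebibliography}
\end{document}
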